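\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\IN}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Defining equations by counting roots]{Defining equations of subspace arrangements by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Sidman's theorems on the ideals of three families of subspace arrangements: the skeleta of a cube and the analogues, for $m$-th powers, of the arrangements of Li-Li and Kleitman-Lov\'asz. The proofs use only division of polynomials and the bound on the number of roots of a polynomial in one variable. They produce Gr\"obner bases directly, and they do not assume the theorems of Li-Li and Kleitman-Lov\'asz.
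\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field and let $\cA$ be a finite union of linear subspaces of $k^n$ or $\mathbb{P}^n$. Each subspace is defined by an ideal generated by linear forms, and the \emph{ideal of the arrangement}, $I_{\cA}$, is the intersection of these ideals. For infinite $k$ it consists of all polynomials vanishing on $\cA$. Natural elements of $I_{\cA}$ often come from the pigeonhole principle, and the difficulty is to show that they generate. Sidman \cite{sidman} did this for three families of arrangements embedded in the reflection arrangements $\prod_{i<j}(x_i^m-x_j^m)=0$. We prove all three of her theorems from first principles.

The first two families have their origin in graph theory. Fix $m\ge 1$. For a partition $\lambda$ of $[n]=\{1,\ldots,n\}$ into blocks, write $i\equiv_\lambda j$ when $i$ and $j$ share a block, and put
\[
\Delta_\lambda=\prod_{i\equiv_\lambda j,\ i<j}(x_i^m-x_j^m).
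\]
In the next two theorems $k$ is an infinite field containing $m$ distinct $m$-th roots of unity. For $k=\CC$ they are Theorems 1.3 and 1.4 of \cite{sidman}.

\begin{thm}\label{thm: equal}
Let $2\le p\le n$. The ideal of the set of $z\in k^n$ such that at least $p$ of $z_1^m,\ldots,z_n^m$ are equal is generated by the $\Delta_\lambda$ for which $\lambda$ has $p-1$ blocks.
\end{thm}

\begin{thm}\label{thm: values}
Let $p\ge 1$. The ideal of the set of $z\in k^n$ such that $z_1^m,\ldots,z_n^m$ take at most $p$ values is generated by the $\Delta_\lambda$ for which one block of $\lambda$ has size $p+1$ and all others are singletons.
\end{thm}

For $m=1$ these are the theorems of Li and Li \cite{li-li} and of Kleitman and Lov\'asz \cite{lovasz}. The generators in Theorem \ref{thm: values} were shown to be a universal Gr\"obner basis by De Loera \cite{deloera} for $m=1$ and by Domokos \cite{domokos} in general.

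The third family comes from the cube with vertices $(\pm1,\ldots,\pm1)$. For $0\le p<n$, the \emph{$p$-skeleton} $\cA_p\subseteq\mathbb{P}^n$ is the union of the projective spans of its $p$-dimensional faces. Thus, in $k[x_0,\ldots,x_n]$,
\begin{equation}\label{eq: skeleton}
I_{\cA_p}=\bigcap_{\substack{\tau\subseteq[n]\\ |\tau|=n-p}}\ \bigcap_{\epsilon\in\{\pm1\}^\tau}\langle x_i-\epsilon_ix_0\mid i\in\tau\rangle .
\end{equation}
The following is Theorem 1.6 of \cite{sidman}. The hypothesis $1\ne-1$ is not written there, but it is necessary (Example \ref{ex: char2}).

\begin{thm}\label{thm: cube}
Let $k$ be any field of characteristic different from $2$. The products
\[
Q_\sigma=\prod_{i\in\sigma}(x_i^2-x_0^2),\qquad \sigma\subseteq[n],\quad |\sigma|=p+1,
\]
form a Gr\"obner basis of $I_{\cA_p}$ for every term ordering in which $x_0$ is the least variable. In particular, they generate $I_{\cA_p}$.
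\end{thm}

In \cite{sidman}, Theorems \ref{thm: equal} and \ref{thm: values} are deduced from the case $m=1$ by a flat base change, followed by a degree count showing that certain complete intersections are radical. The same method, applied to a Stanley-Reisner ideal, gives the generators in Theorem \ref{thm: cube}. The Gr\"obner property is then obtained by comparing Hilbert functions through minimal free resolutions. Substitution into Stanley-Reisner ideals has since been developed for matroids in \cite{ghmn}, and Griffeth \cite{griffeth} has reproved and extended Theorem \ref{thm: equal} using Cherednik algebras.

For $m=1$, the shortest earlier proof that we know of Theorems \ref{thm: equal} and \ref{thm: values} is due to Murai, Ohsugi and Yanagawa \cite{moy}. They prove a more general theorem of Haiman and Woo, on ideals attached to filters in the dominance order, by an induction that passes from a filter on partitions of $n$ to derived filters on partitions of $n-1$. The two families above are not closed under this step, so the induction has to carry the general statement.

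Here Theorems \ref{thm: equal} and \ref{thm: values} both follow from one statement about an \emph{arbitrary} nonzero polynomial $f$ (Proposition \ref{prop: point}). We choose a point where $f$ does not vanish, one coordinate at a time, repeating earlier values as often as we can. The pattern of repetitions is a partition $\lambda$ such that the initial monomial of $\Delta_\lambda$ divides that of $f$. This needs no dominance order, tableaux or auxiliary ideals. It also treats every $m$ at once, so there is no base change and no separate proof of radicality. Theorem \ref{thm: cube} is simpler still: one replaces $x_i^2$ by $x_0^2$ for suitable $i$ and observes that the initial monomial is undisturbed.

The choice of the point is made in \S 2, and Theorems \ref{thm: equal} and \ref{thm: values} are deduced in \S 3. Theorem \ref{thm: cube} is proved in \S 4, which uses nothing from \S\S 2--3 except the definition of a Gr\"obner basis. In \S 5 we record two extensions that are not needed for the three theorems.

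\medskip
\noindent\textbf{Sources of the ideas.}
Passing to a leading coefficient and counting roots at the most frequent values is the idea of the key lemma of \cite{moy}. Proposition \ref{prop: point} may be viewed as a form of their induction in which one greedy choice replaces the filters. Reading lexicographic initial monomials from successive choices of coordinates is also the principle of the lex game of Felszeghy, R\'ath and R\'onyai \cite{lexgame}. The reduction in \S 4 is the one used to prove Alon's Combinatorial Nullstellensatz \cite{alon}; for versions of that theorem in which the distinguished monomial need not have top degree, see Schauz \cite{schauz} and Laso\'n \cite{lason}. No result of these papers is assumed below.

\section{Technical preliminaries}

Given a term ordering, let $\IN f$ denote the largest monomial of a nonzero polynomial $f$. A finite subset $G$ of an ideal $I$ is a \emph{Gr\"obner basis} if for each nonzero $f\in I$ there is a $g\in G$ such that $\IN g$ divides $\IN f$. Such a set generates $I$: subtracting a multiple of $g$ from $f$ lowers the initial monomial, and this can happen only finitely often.

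In this section and the next, $k$ is infinite and contains $m$ distinct $m$-th roots of unity. Unless we say otherwise, $k[x_1,\ldots,x_n]$ has the lexicographic ordering with $x_1<\cdots<x_n$. Each factor of $\Delta_\lambda$ contributes the $m$-th power of its larger variable to $\IN\Delta_\lambda$, so the exponent of $x_i$ in $\IN\Delta_\lambda$ is
\begin{equation}\label{eq: exponent}
m\cdot\#\{j<i\mid j\equiv_\lambda i\}.
\end{equation}

\begin{defin}
The \emph{values} of a point $z\in k^n$ are $z_1^m,\ldots,z_n^m$. The \emph{rank} of an index $i$ is
\[
r_i=\#\{j\le i\mid z_j^m=z_i^m\},
\]
which depends only on $z_1,\ldots,z_i$. Let $\lambda(z)$ be the partition of $[n]$ in which two indices share a block when they have the same rank.
\end{defin}

So one block of $\lambda(z)$ holds the first occurrence of each value, the next holds the second occurrences, and so on. For instance, values $u,v,u,u,w,v$ have ranks $1,1,2,3,1,2$ and give the blocks $\{1,2,5\}$, $\{3,6\}$, $\{4\}$. Distinct indices in one block have distinct values.

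\begin{prop}\label{prop: point}
For every nonzero $f\in k[x_1,\ldots,x_n]$ there is a point $z\in k^n$ such that $f(z)\ne0$ and $\IN\Delta_{\lambda(z)}$ divides $\IN f$.
\end{prop}

\begin{proof}
Let $\IN f=x_1^{a_1}\cdots x_n^{a_n}$. Put $f_n=f$, and let $f_{i-1}\in k[x_1,\ldots,x_{i-1}]$ be the leading coefficient of $f_i$ as a polynomial in $x_i$. Since the ordering is lexicographic, $f_i$ has degree $a_i$ in $x_i$. The last of these polynomials, $f_0$, is a nonzero constant.

We choose nonzero $z_1,\ldots,z_n$ in turn so that $f_i(z_1,\ldots,z_i)\neq0$. Once $z_1,\ldots,z_{i-1}$ are chosen, the polynomial
\[
h_i(t)=f_i(z_1,\ldots,z_{i-1},t)
\]
is nonzero of degree $a_i$, because its coefficient of $t^{a_i}$ is $f_{i-1}(z_1,\ldots,z_{i-1})$. Among the infinitely many nonzero elements of $k$ that are not roots of $h_i$, choose $z_i$ \emph{so that the rank $r_i$ is as large as possible}. At the end we have $f(z)\ne0$.

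Suppose that $j<i$ and $r_j=r_i$. Then $z_j^m$ occurs at least $r_i$ times among $z_1^m,\ldots,z_{i-1}^m$. Each of the $m$ solutions of $t^m=z_j^m$ is nonzero and would have given $i$ a rank larger than $r_i$, so each is a root of $h_i$. Different indices $j$ of rank $r_i$ have different values, and so supply disjoint sets of roots. Therefore
\[
a_i=\deg h_i\ \ge\ m\cdot\#\{j<i\mid r_j=r_i\}.
\]
By \eqref{eq: exponent}, the right side is the exponent of $x_i$ in $\IN\Delta_{\lambda(z)}$.
\end{proof}

\begin{ex}
Let $k=\CC$, $m=2$ and $f=(x_2-x_1)(x_3^2-x_1^2)$, and start with $z_1=1$. Then $h_2=t-1$, and $z_2=-1$ achieves rank $2$. Next $h_3=t^2-1$ forbids a further repetition, so we may take $z_3=2$. The ranks are $1,2,1$, and $\Delta_{\lambda(z)}=x_1^2-x_3^2$. Its initial monomial $x_3^2$ divides $\IN f=x_2x_3^2$.
\end{ex}

\section{The analogues of the Li-Li and Kleitman-Lov\'asz theorems}

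In both cases we show that the proposed generators are a Gr\"obner basis of the ideal $I$ of the arrangement.

\begin{proof}[Proof of Theorem \ref{thm: equal}]
If $\lambda$ has $p-1$ blocks, then among any $p$ indices two share a block, so $\Delta_\lambda\in I$.

Let $0\ne f\in I$, and take $z$ from Proposition \ref{prop: point}. Since $f(z)\neq0$, no value of $z$ occurs $p$ times. Hence $\lambda(z)$ has at most $p-1$ blocks. Split blocks until there are exactly $p-1$, and call the result $\lambda$. Then $\Delta_\lambda$ divides $\Delta_{\lambda(z)}$, so $\IN\Delta_\lambda$ divides $\IN f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: values}]
At a point with at most $p$ values, among any $p+1$ indices two have the same value. So the proposed generators lie in $I$.

Let $0\ne f\in I$, and take $z$ from Proposition \ref{prop: point}. Since $f(z)\ne0$, the point $z$ has at least $p+1$ distinct values, so at least $p+1$ indices have rank $1$. Let $\lambda$ consist of a block of $p+1$ such indices together with singletons. Then $\Delta_\lambda$ divides $\Delta_{\lambda(z)}$, so $\IN\Delta_\lambda$ divides $\IN f$.
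\end{proof}

Both theorems are now proved. As in \cite{moy}, one can go on to remove the dependence on the ordering.

\begin{cor}\label{cor: universal}
The generators in Theorem \ref{thm: equal}, and those in Theorem \ref{thm: values}, are a Gr\"obner basis for every term ordering.
\end{cor}

\begin{proof}
Let $G$ be the set of generators and $\prec$ a term ordering. Permuting the variables preserves $I$, and preserves $G$ up to signs, so we may assume $x_1\prec\cdots\prec x_n$. The elements of $G$ then have the same initial monomials for $\prec$ as for the lexicographic ordering. Let $M$ be the ideal generated by these monomials. Suppose that $0\ne f\in I$ and $\IN_\prec f\notin M$. Dividing $f$ by $G$ with respect to $\prec$ leaves a nonzero remainder in $I$ with no monomial in $M$. This is impossible, since the lexicographic initial monomial of the remainder lies in $M$.
\end{proof}

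\section{The ideal of the $p$-skeleton}

Now let $k$ be any field of characteristic different from $2$, and fix any term ordering on $k[x_0,\ldots,x_n]$ with least variable $x_0$. By \eqref{eq: skeleton}, a polynomial lies in $I_{\cA_p}$ exactly when, for each $\tau\subseteq[n]$ of size $n-p$, it is sent to the zero polynomial by all of the substitutions
\begin{equation}\label{eq: substitution}
x_i\mapsto\pm x_0\qquad(i\in\tau),
\end{equation}
the signs being chosen independently.

\begin{proof}[Proof of Theorem \ref{thm: cube}]
A subset of $[n]$ of size $p+1$ meets every subset of size $n-p$, so each $Q_\sigma$ lies in $I_{\cA_p}$. Its initial monomial is $\prod_{i\in\sigma}x_i^2$.

Suppose that $0\ne f\in I_{\cA_p}$ and that $\IN f=x_0^{a_0}\cdots x_n^{a_n}$ is divisible by no $\IN Q_\sigma$. Then at most $p$ of $a_1,\ldots,a_n$ exceed $1$, so there is a set $\tau\subseteq[n]$ of size $n-p$ with $a_i\le1$ for all $i\in\tau$. In each monomial of $f$, replace $x_i^2$ by $x_0^2$ for $i\in\tau$ as often as possible, and call the resulting polynomial $g$. The monomial $\IN f$ is unchanged. Every other monomial stays the same or decreases, and so cannot cancel it. Hence $g\ne0$. The substitutions \eqref{eq: substitution} send $x_i^2$ to $x_0^2$, so they have the same effect on $g$ as on $f$: they all send $g$ to zero.

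On the other hand, $g$ has degree at most $1$ in each $x_i$ with $i\in\tau$. A nonzero polynomial $u+vx_i$, with $u$ and $v$ free of $x_i$, cannot have both $x_0$ and $-x_0$ as roots. We can therefore choose the signs in \eqref{eq: substitution} one at a time so that $g$ remains nonzero, a contradiction.
\end{proof}

\begin{ex}\label{ex: char2}
In characteristic $2$ the cube collapses to a point. The product $\prod_{i\in\sigma}(x_i-x_0)$ with $|\sigma|=p+1$ then lies in $I_{\cA_p}$. It has half the degree of the $Q_\sigma$, so the $Q_\sigma$ do not generate $I_{\cA_p}$.
\end{ex}

\section{More general constructions}

Both arguments apply to larger classes of arrangements. We first return to the setting of \S 2. For $z\in k^n$, let $\mu(z)$ be the partition of the integer $n$ listing the multiplicities of the values of $z$ in weakly decreasing order. For a set partition $\lambda$, let $\lambda^*$ be the partition of $n$ whose Young diagram has the block sizes of $\lambda$ as its column lengths. Write $\mu\unlhd\nu$ if $\mu_1+\cdots+\mu_s\le\nu_1+\cdots+\nu_s$ for all $s$. For $m=1$, the next statement is the theorem of Haiman and Woo proved in \cite{moy}.

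\begin{prop}
Let $U$ be a set of partitions of $n$ such that $\mu\in U$ and $\mu\unlhd\nu$ imply $\nu\in U$. Let $I$ be the ideal of polynomials vanishing at all $z$ with $\mu(z)\in U$. Then the $\Delta_\lambda$ with $\lambda^*\notin U$ are a Gr\"obner basis of $I$ for every term ordering.
\end{prop}

\begin{proof}
If $\Delta_\lambda(z)\ne0$, then no value of $z$ is repeated within a block $B$ of $\lambda$. Any $s$ values therefore occupy at most $\sum_B\min(s,|B|)=\lambda^*_1+\cdots+\lambda^*_s$ indices, that is, $\mu(z)\unlhd\lambda^*$. Hence $\Delta_\lambda\in I$ whenever $\lambda^*\notin U$.

Given $0\ne f\in I$, take $z$ from Proposition \ref{prop: point}, so that $\mu(z)\notin U$. There is one index of rank $r$ for each value occurring at least $r$ times, so $\lambda(z)^*=\mu(z)$. Thus $\Delta_{\lambda(z)}$ is one of the listed polynomials. This settles the lexicographic ordering, and the proof of Corollary \ref{cor: universal} gives the others.
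\end{proof}

In \S 4 we may replace the cube by a grid and the skeleton by any simplicial complex $\Gamma$ on $[n]$. Let $k$ be any field, let $C_1,\ldots,C_n\subseteq k$ be finite and nonempty, and put $F_i=\prod_{c\in C_i}(x_i-cx_0)$. Let $I$ be the intersection of the ideals $\langle x_i-c_ix_0\mid i\in[n]\setminus\gamma\rangle$ over all faces $\gamma\in\Gamma$ and all choices of $c_i\in C_i$.

\begin{prop}
The products $\prod_{i\in\sigma}F_i$, where $\sigma$ is a minimal nonface of $\Gamma$, form a Gr\"obner basis of $I$ for every term ordering with least variable $x_0$.
\end{prop}

\begin{proof}
The products lie in $I$ because a nonface is contained in no face. Let $0\neq f\in I$ have initial monomial $x_0^{a_0}\cdots x_n^{a_n}$. Since $\IN F_i=x_i^{|C_i|}$, it suffices to show that $\gamma=\{i\in[n]\mid a_i\ge|C_i|\}$ is a nonface. Suppose it is a face, and let $g$ be the remainder of $f$ on division by the $F_i$ with $i\notin\gamma$. Then $g$ retains the monomial $\IN f$, and every substitution $x_i\mapsto c_ix_0$ $(i\notin\gamma,\ c_i\in C_i)$ sends $g$ to zero. But $g$ has degree less than $|C_i|$ in each of these $x_i$, and a nonzero polynomial over a domain has no more roots than its degree. So the $c_i$ can be chosen one at a time to keep $g$ nonzero, a contradiction.
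\end{proof}

\end{document}
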